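\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{que}[thmintro]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\trd}{\mathrm{trd}}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\inp}[2]{\langle #1 \,,\, #2 \rangle}

\begin{document}

\begin{center}
\textbf{\Large Kazhdan's density theorem modulo $\ell$}\\[3mm]
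Claude. Autonomous unpublished manuscript
\end{center}

\begin{minipage}{13cm}
\textbf{Abstract.}

Let $G$ be a reductive $p$-adic group and let $\mc H$ be its Hecke algebra over an algebraically
closed field of characteristic $\ell \neq p$. We prove that the characters of the irreducible
representations separate the cocentre of $\mc H$ if and only if $\ell$ is banal for $G$.
For such $\ell$, algebraic families of representations detect the Hochschild homology of $\mc H$
in every degree. Under an extra condition, which is automatic for split groups, we compute that homology.

For arbitrary $\ell \neq p$ we show that the density theorem and the trace Paley--Wiener theorem
both hold up to a power of the Frobenius map.
\end{minipage}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two theorems from 1986 underlie much of the invariant harmonic analysis on a reductive $p$-adic
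group. Kazhdan's density theorem \cite{Kaz} says that a test function whose trace vanishes on every
irreducible complex representation is a sum of commutators. The trace Paley--Wiener theorem of
Bernstein, Deligne and Kazhdan \cite{BDK} says which functions on the smooth dual are traces of test
functions. See \cite{Fli,Dat1,HeLe} for other proofs and for generalizations.

The study of congruences makes it natural to ask for the same results with coefficients of
characteristic $\ell$. Vign\'eras and Waldspurger \cite{ViWa} carried parts of Harish-Chandra's
theory over to almost all $\ell$. Ciubotaru and He \cite{CiHe} treated the trace Paley--Wiener
theorem when $\ell$ does not divide the order of the Weyl group. They point out that density fails
in small characteristics, and they work modulo the kernel of the trace map. As far as we know, it
has remained open for which $\ell$ that kernel is zero and what it is otherwise. In this paper we
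answer both questions.

Let $F$ be a non-archimedean local field with residual characteristic $p$, and let $G$ be the group
of $F$-points of a connected reductive $F$-group. There is no restriction on $p$ or on the
characteristic of $F$. Let $R$ be an algebraically closed field of characteristic $\ell > 0$ with
$\ell \neq p$, and let $\mc H = \mc H (G)$ be the convolution algebra of locally constant compactly
supported functions $G \to R$. The prime $\ell$ is called \emph{banal} if it does not divide the
pro-order of any compact open subgroup of $G$.

We regard an admissible $G$-representation $\pi$ over a finitely generated field extension $L$ of
$R$ as the generic member of an algebraic family. The generalized trace map attaches to it a map
\[
HH_n (\pi) : HH_n (\mc H) \to \Omega^n_{L/R} .
\]

\begin{thmintro}\label{thmi:1}
(See Theorem \ref{thm:density}.) \\
The following are equivalent.
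\enuma{
\item The prime $\ell$ is banal for $G$.
\item If $f \in \mc H$ and $\tr \pi (f) = 0$ for all irreducible smooth $R$-representations $\pi$
of $G$, then $f \in [\mc H,\mc H]$.
\item For every $n \geq 0$, the intersection of the kernels of all the maps $HH_n (\pi)$ is zero.
}
\end{thmintro}

Part (b) means that the irreducible characters span a weakly dense subspace of the space of
invariant $R$-valued distributions on $G$.

For the remaining primes we can say exactly what goes wrong. Let $\mf R (G)$ be the Grothendieck
group of finite length smooth $R$-representations of $G$. For a Levi subgroup $M$, let $X(M)$ be the
torus of unramified characters of $M$. As in \cite{BDK}, an additive map $\phi : \mf R (G) \to R$ is
called a \emph{good form} if:
\begin{itemize}
\item there is an open pro-$p$ subgroup $K$, a \emph{level} for $\phi$, such that $\phi (\pi) = 0$
for all irreducible $\pi$ with $\pi^K = 0$;
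\item for every parabolic subgroup $P$ with Levi factor $M$ and every $\sigma \in \mf R (M)$, the
function $\chi \mapsto \phi (i_P (\sigma \otimes \chi))$ is regular on $X(M)$.
\end{itemize}
Every $f \in \mc H$ defines a good form $\Tr (f) : \pi \mapsto \tr \pi (f)$.

\begin{thmintro}\label{thmi:2}
(See Theorems \ref{thm:kernel} and \ref{thm:image}, and Corollary \ref{cor:regular}.) \\
Let $\ell \neq p$ be arbitrary.
\enuma{
\item $\Tr (f) = 0$ if and only if the convolution power $f^{\ell^k}$ lies in $[\mc H,\mc H]$
for some $k \geq 0$.
\item For every good form $\phi$ there exist $k \geq 0$ and $f \in \mc H$ with
$\phi^{\ell^k} = \Tr (f)$.
\item If $\Tr (f) = 0$ and $f$ is supported on compact elements of pro-order prime to $\ell$,
then $f \in [\mc H,\mc H]$.
}
\end{thmintro}

For a finite group, (a) and (c) go back to Brauer, see \cite{Kul}. Part (b) needs no hypothesis on
the Weyl group, and Example \ref{ex:division} shows that one cannot always take $k = 0$.

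Our third result identifies the Hochschild homology. A \emph{good $n$-form} is a system of algebraic
differential forms $\omega_{M,\sigma} \in \Omega^n (X(M))$, for $\sigma \in \mf R (M)$, which has
bounded level and is compatible with twisting, conjugation and parabolic induction. The precise
definition is in Section \ref{sec:forms}.

\begin{thmintro}\label{thmi:3}
(See Theorem \ref{thm:forms}.) \\
Suppose that $\ell$ is banal and prime to the indices $[M : M^1 Z(M)]$, where $M$ runs through the
Levi subgroups and $M^1$ is generated by the compact subgroups of $M$. Then the families
$\{ i_P (\sigma \otimes \chi) \mid \chi \in X(M) \}$ induce an isomorphism from $HH_n (\mc H)$ to
the space of good $n$-forms.
\end{thmintro}

The guiding idea comes from Solleveld's work on affine Hecke algebras \cite{Sol1}. One covers the
dual with algebraic families of parabolically induced representations, maps Hochschild homology to
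differential forms on their parameter spaces, and analyses that map by localization over the centre.
For $p$-adic groups with complex coefficients this was carried out in \cite{Sol2}. In those papers
the localization takes place at closed points, and it leads to graded Hecke algebras and tempered
representations. Neither is available modulo $\ell$.

We localize at generic points instead. There every irreducible representation is properly induced,
unless it is an unramified twist of a representation defined over $R$. Hence the operator from
\cite{BDK} that kills induced representations lowers the dimension of supports. We apply it
repeatedly to $\mc H$, regarded as a bimodule, and obtain a decomposition of the diagonal in the
spirit of Bloch and Srinivas \cite{BlSr}. For semisimple $G$ it says that a multiple of the identity
functor is a combination of functors that factor through Jacquet modules and of functors that factor
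through irreducible representations.

Several other ideas are borrowed. D\'evissage of finitely generated representations with an
endomorphism is due to Bernstein, see \cite{Fli,Dat1}. Stratifications by Azumaya algebras were used
for Hochschild homology in \cite{KNS}. The use of valuations to prove generic irreducibility modulo
$\ell$ is due to Dat \cite{Dat2}. Finally, everything rests on the finiteness theorems of Dat, Helm,
Kurinczuk and Moss \cite{DHKM}.

We do not address the geometric counterpart of Theorem \ref{thmi:1}.

\begin{que}
Do the regular semisimple orbital integrals separate $\mc H / [\mc H,\mc H]$ for every banal $\ell$?
\end{que}

Section 1 collects the results that we quote. In Section 2 we describe the representations of $G$
over extensions of $R$. Section 3 begins with Theorem \ref{thmi:2}, continues with the decomposition
of the diagonal and ends with Theorems \ref{thmi:1} and \ref{thmi:3}.

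\section{Preliminaries}

\subsection{Reductive groups}

Fix a maximal split torus $A_0$ of $G$, with centralizer $M_0$ and Weyl group $W$. Fix also a minimal
parabolic subgroup containing $M_0$. All Levi subgroups $M$ are assumed to contain $M_0$, and
$W_M \subset W$ is the Weyl group of $M$. We write
\[
\Lambda_M = M / M^1 , \qquad X(M) = \Spec R[\Lambda_M] .
\]
The image of the centre $Z(M)$ has finite index in the lattice $\Lambda_M$. We choose a subgroup
$Z_M \subset Z(M)$ which maps isomorphically onto that image. It is discrete and cocompact in $Z(M)$.

The letters $K, K'$ always denote open pro-$p$ subgroups. The associated idempotent is
$e_K \in \mc H$, and $\mc H_K = e_K \mc H e_K$. All representations are smooth. Over any field
$L \supset R$, the functor $\pi \mapsto \pi^K$ gives a bijection from the irreducible representations
with $\pi^K \neq 0$ to the simple $\mc H_K \otimes L$-modules.

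We fix a square root of $p$ in $R$. For a parabolic subgroup $P$ with Levi factor $M$, we denote
normalized induction and restriction by $i_P$ and $r_P$, and the opposite of $P$ by $\bar P$.
These functors are exact and commute with extension of scalars, and $r_P$ is left adjoint to $i_P$.

We use the following facts from \cite[Chapter II]{Vig}, over any algebraically closed field containing
$R$. Irreducible representations are admissible and absolutely irreducible. Finitely generated
admissible representations have finite length, and $i_P, r_P$ preserve finite length. The geometric
lemma holds, as does Casselman's formula for the asymptotics of matrix coefficients. Every irreducible
representation embeds in some $i_P \rho$ with $\rho$ irreducible and cuspidal. Here cuspidal means
that all proper Jacquet modules vanish, and it implies that the matrix coefficients have compact
support modulo the centre.

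\subsection{Finiteness theorems}

Let $\mf Z$ be the centre of the category of smooth $R$-representations of $G$. Its image in
$\End_G (V)$ is denoted by $\mf Z_V$. On $V^K$ an element $z \in \mf Z$ acts as the central element
$z e_K$ of $\mc H_K$. Suppose that a commutative $R$-algebra $B$ acts on $V$ by $G$-endomorphisms. Then
$V$ is called \emph{$B$-admissible} if every $V^K$ is a finitely generated $B$-module.

\begin{thm}\label{thm:finite}
\enuma{
\item $\mc H_K$ is a finitely generated module over its centre, which is a finitely generated
$R$-algebra.
\item Let $V$ be a finitely generated $R$-representation. Then $\mf Z_V$ is a finitely generated
$R$-algebra, $V$ is $\mf Z_V$-admissible and all subrepresentations of $V$ are finitely generated.
\item The functor $r_{\bar P}$ is right adjoint to $i_P$. The functors $i_P$ and $r_P$ preserve
finite generation and projectivity. They also preserve $B$-admissibility, for every finitely generated
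commutative $R$-algebra $B$.
}
\end{thm}
\emph{Proof.}
See \cite[Theorems 1.1, 1.2 and Corollaries 1.3--1.5]{DHKM}. The consequences of second adjointness
in (b) and (c) go back to \cite{Dat3}. $\qquad \Box$
\\[2mm]

For a finitely generated $R$-representation $V$, let $d(V)$ be the Krull dimension of $\mf Z_V$. For
an irreducible representation $\pi$ over an algebraically closed field $L \supset R$, let
$\zeta_\pi : \mf Z \to L$ be the character by which $\mf Z$ acts on $\pi$.

\begin{lem}\label{lem:integral}
\enuma{
\item If $V$ is finitely generated and $B$-admissible, for a finitely generated commutative
$R$-algebra $B$, then $d(V) \leq \dim B$.
\item Let $\sigma$ be an irreducible $R$-representation of $M$ and let $\chi \in X(M)(L)$. If $\pi$
is an irreducible subrepresentation of the $L$-representation $i_P (\sigma \otimes \chi)$, then all
values of $\chi$ are integral over $\zeta_\pi (\mf Z)$.
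}
\end{lem}
\emph{Proof.}
(a) Choose $K$ such that $V^K$ generates $V$. Then $\mf Z_V$ embeds in $\End_B (V^K)$, where it
generates a finite commutative $B$-algebra. A finitely generated subalgebra of the latter has
dimension at most $\dim B$.

(b) Let $V \subset \pi$ be the $R$-representation generated by a nonzero vector. By Theorem
\ref{thm:finite}, $V$ and $r_P V$ are admissible over $B = \mf Z_V = \zeta_\pi (\mf Z)$. Frobenius
reciprocity gives a nonzero $B$-linear map $r_P V \to \sigma \otimes \chi$. The invariants of a small
open subgroup of $M$ in its image form a nonzero finitely generated $B$-submodule of an $L$-vector
space. This submodule is stable under multiplication by $\chi (a)$ for all $a \in Z(M)$. Hence these
$\chi (a)$ are integral over $B$. As $M^1 Z(M)$ has finite index in $M$, so are all values of $\chi$.
$\qquad \Box$
\\[2mm]

A module is called \emph{perfect} if it has a finite resolution by finitely generated projective
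modules. The next lemma is well known.

\begin{lem}\label{lem:banal}
Suppose that $\ell$ is banal for $G$. Then $\ell$ is banal for all Levi subgroups, $\ell$ does not
divide $|W|$, and every finitely generated $R$-representation of $G$ is perfect.
\end{lem}
\emph{Proof.}
Every compact subgroup of $G$ lies in a compact open subgroup, which gives the first claim. The
second holds because a special maximal compact subgroup contains representatives for $W$.

The extended Bruhat--Tits building is a contractible finite dimensional cell complex, on which $G$
acts with compact open stabilizers. Tensor its cellular chain complex with $V$. The terms are sums of
representations compactly induced from compact open subgroups, so they are projective by banality.
Thus $V$ has finite projective dimension, and Theorem \ref{thm:finite}.b shows that it is perfect.
$\qquad \Box$

\subsection{Maps on Hochschild homology}

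Hochschild homology is always taken over $R$. We have $HH_n (\mc H) = \varinjlim_K HH_n (\mc H_K)$,
and this is also the Hochschild homology of the $R$-linear category of finitely generated projective
representations. In particular $HH_0 (\mc H) = \mc H / [\mc H,\mc H]$.

Let $A$ and $C$ be $R$-algebras with local units, with $C$ unital. An $(A,C)$-bimodule $V$ which is
perfect over $A$ induces a map
\[
V_* : HH_n (C) \to HH_n (A) .
\]
These maps are additive in short exact sequences of such bimodules, they are compatible with derived
tensor products, and they generalize the maps induced by algebra homomorphisms
\cite[Theorem 2.4]{Kel}. Thus $(\mc H e_K)_*$ is the canonical map $HH_n (\mc H_K) \to HH_n (\mc H)$.
If $C$ acts on $V$ through a homomorphism $C \to D$, then $V_*$ factors through $HH_n (D)$.

The exact functors $r_P$ and $i_P$ preserve finitely generated projectives. They induce maps
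$r_{P*}$ and $i_{P*}$ between $HH_n (\mc H (G))$ and $HH_n (\mc H (M))$, and
\begin{equation}\label{eq:compose}
(r_P V)_* = r_{P*} \circ V_* , \qquad (i_P V)_* = i_{P*} \circ V_* .
\end{equation}

Let $B$ be a smooth commutative $R$-algebra or a field containing $R$. Since $R$ is perfect,
$HH_n (B) \cong \Omega^n_{B/R}$ by \cite[Theorem 3.4.4]{Lod}. Let $\pi$ be a $B$-representation of $G$
such that every $\pi^K$ is finitely generated and projective over $B$. The homomorphisms
$\mc H_K \to \End_B (\pi^K)$ and the generalized trace map \cite[\S 1.2]{Lod} yield
\[
HH_n (\pi) : HH_n (\mc H) \to \Omega^n_{B/R} .
\]
This map is additive in $\pi$ and commutes with base change. For $n = 0$ it is the character of
$\pi$. It is induced by the functor $V \mapsto \Hom_B (\Hom_G (V,\pi),B)$ on finitely generated
projectives. Therefore the two adjunctions give
\begin{equation}\label{eq:adjoint}
HH_n (\sigma) \circ r_{P*} = HH_n (i_P \sigma) , \qquad
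HH_n (\pi) \circ i_{P*} = HH_n (r_{\bar P} \pi) .
\end{equation}
We need the second formula only when $B$ is a field.

\section{Algebraic families of representations}

In this section $\ell \neq p$ is arbitrary.

\subsection{Generic members of families}

Let $L$ be an algebraically closed extension of $R$. The group $L^\times / R^\times$ is divisible and
torsion-free, so it is a $\Q$-vector space. By restriction to $M_0$, a character $\chi \in X(M)(L)$
determines a linear map
\[
\nu_\chi : \Lambda_{M_0} \otimes \Q \to L^\times / R^\times .
\]
It vanishes on the coroots of $M$, and every linear map with that property is of the form $\nu_\chi$.
We call $\chi$ \emph{regular} if $\nu_\chi$ vanishes on no other coroot of $G$. For example, the
generic point of $X(M)$ is regular.

A finite length $L$-representation $\tau$ of $M$ is the direct sum of its generalized eigenspaces for
$Z(M)$. Let $\tau_\chi$ be the sum of those whose eigencharacter agrees with $\chi$ modulo $R^\times$.
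The functor $\tau \mapsto \tau_\chi$ is exact.

\begin{lem}\label{lem:geometric}
Let $\chi \in X(M)(L)$ be regular and let $\tau_0$ be a finite length $R$-representation of $M$. Let
$P,P'$ be parabolic subgroups with Levi factor $M$. For the subquotients $\tau$ of
$\tau_0 \otimes \chi$ there is a natural isomorphism $(r_{P'} i_P \tau)_\chi \cong \tau$.
\end{lem}
\emph{Proof.}
The geometric lemma filters $r_{P'} i_P \tau$ by terms indexed by $w \in W_M \backslash W / W_M$. The
term for $w = 1$ is $\tau$. On the term for $w$, the eigencharacters of $Z(M)$ agree with
$w \nu_\chi$ modulo $R^\times$. Suppose that $w \nu_\chi$ and $\nu_\chi$ agree on $Z(M)$. We have to
show that $w \in W_M$.

Choose a basis of the image of $\nu_\chi$, and let $\nu_j \in \Hom (\Lambda_{M_0},\Q)$ be the
components of $\nu_\chi$. Fix a $W$-invariant inner product. The assumption says that $\nu_j$ is the
orthogonal projection of $w \nu_j$ to the annihilator of the coroots of $M$. As $\nu_j$ and $w \nu_j$
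have the same length, $w \nu_j = \nu_j$. The common stabilizer of the $\nu_j$ is generated by the
reflections it contains, and by regularity it equals $W_M$. $\qquad \Box$

\begin{lem}\label{lem:cuspidal}
\enuma{
\item Every irreducible cuspidal $L$-representation $\rho$ of $M$ has the form $\rho_0 \otimes \chi$,
with $\rho_0$ defined over $R$ and $\chi \in X(M)(L)$.
\item If moreover $M$ is a maximal proper Levi subgroup and $\chi$ is regular, then
$i_P \rho \cong i_{\bar P} \rho$.
}
\end{lem}
\emph{Proof.}
(a) We may take $M = G$. After an unramified twist, $Z_G$ acts trivially on $\rho$. Choose $K$ with
$\rho^K \neq 0$. Since $\mc H_K$ is a finitely generated algebra, $\rho^K$ is defined over a finitely
generated $R$-subalgebra $B \subset L$. We enlarge $B$ so that the fibres at all $R$-points of $B$ are
simple $\mc H_K$-modules.

The characters of these fibres are functions on $K \backslash G / K Z_G$ with support in a fixed
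finite set. By the linear independence of simple characters, only finitely many different ones occur.
As $B$ is a domain, they all coincide. So $\rho^K$ has the same character as a simple module defined
over $R$, and hence $\rho$ is defined over $R$.

(b) We may assume that $P$ is standard. After a twist by $X(G)(L)$, we may also assume that $\chi$ is
trivial on $Z_G$. Let $\pi$ be an irreducible subrepresentation of $i_P \rho$. We claim that
\begin{equation}\label{eq:claim}
(r_{\bar P} \pi)_\chi \neq 0 .
\end{equation}
Suppose not. The group $N_G (M)/M$ has order at most two, and its nontrivial element, if any,
exchanges $P$ and $\bar P$. From the geometric lemma we then see that $r_P \pi = \rho$, and that
$r_Q \pi = 0$ for every standard maximal parabolic subgroup $Q \neq P$.

Let $\delta_P$ be the real valued modular character, and pick $m \in M$ with $\delta_P (m) < 1$. The
group $\Lambda_M / Z_G$ has rank one, so $t = \chi (m)$ is transcendental over $R$. Extend the $t$-adic
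valuation of $R(t)$ to a real valuation $v$ of $L$. Then $v \circ \chi$ is a positive multiple of
$-\log \delta_P$. In particular it is nonnegative on
\[
A^- = \{ a \in A_0 \mid |\alpha (a)| \leq 1 \text{ for all simple roots } \alpha \} .
\]
Consider a matrix coefficient $c(g) = \inp{\pi (g) u}{u^\vee}$. By Casselman's formula there is an
$\epsilon > 0$ with the following property. On the part of $A^-$ where $|\alpha (a)| < \epsilon$, for a
simple root $\alpha$, the function $c$ agrees with a matrix coefficient of the unnormalized Jacquet
module for the maximal parabolic subgroup attached to $\alpha$. So on that part either $c = 0$, or
$\chi (a)^{-1} c(a)$ stays in a finite dimensional $R$-subspace of $L$. The rest of $A^-$ is compact
modulo $Z_G$, and $Z_G$ acts on $\pi$ through $R^\times$. Hence $v \circ c$ is bounded below on $A^-$.
This holds for all matrix coefficients, so by the Cartan decomposition $v \circ c$ is bounded below
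on $G$.

Take $u \in \pi^K$ and $u^\vee$ with $c(1) = 1$. For $z \in \mf Z$ and all $k \geq 0$,
\[
\zeta_\pi (z)^k = \inp{\pi (z^k e_K) u}{u^\vee}
\]
is an $R$-linear combination of values of $c$. Therefore $v(\zeta_\pi (z)) \geq 0$. By Lemma
\ref{lem:integral}.b this forces $v(t^{-1}) \geq 0$, a contradiction. That proves \eqref{eq:claim}.

By Lemma \ref{lem:geometric} and \eqref{eq:claim}, $(r_{\bar P} \pi)_\chi = \rho$ and
$(r_{\bar P} (i_P \rho / \pi))_\chi = 0$. By second adjointness, every irreducible quotient $\pi'$ of
$i_P \rho$ satisfies $(r_{\bar P} \pi')_\chi \neq 0$. Hence $i_P \rho = \pi$ is irreducible, and by
symmetry so is $i_{\bar P} \rho$. Finally, the projection $r_{\bar P} \pi \to \rho$ gives a nonzero map
$i_P \rho \to i_{\bar P} \rho$. $\qquad \Box$
\\[2mm]

Part (a) of the next theorem is a form of Dat's generic irreducibility theorem \cite[\S 5]{Dat2}.

\begin{thm}\label{thm:generic}
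\enuma{
\item Let $\sigma$ be an irreducible $R$-representation of $M$ and let $\chi \in X(M)(L)$ be regular.
Then $i_P (\sigma \otimes \chi)$ is irreducible, and its isomorphism class does not depend on $P$.
\item Every irreducible $L$-representation of $G$ is of this form, possibly with $M = G$.
}
\end{thm}
\emph{Proof.}
Let $\rho = \rho_0 \otimes \chi_1$ be an irreducible cuspidal $L$-representation of a Levi subgroup
$M_1$, written as in Lemma \ref{lem:cuspidal}.a. Let $Q$ be a parabolic subgroup with Levi factor $M_1$.
Let $M \supset M_1$ be the Levi subgroup whose coroots are those killed by $\nu_{\chi_1}$, and choose
$\chi \in X(M)(L)$ with $\nu_\chi = \nu_{\chi_1}$. Then $\chi$ is regular, and the $M$-representation
$\tau = i_{Q \cap M}^M \rho$ has the form $\tau_0 \otimes \chi$ with $\tau_0$ defined over $R$. We will
prove, for all $P$ with Levi factor $M$:
\begin{enumerate}[(i)]
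\item $i_Q \rho \cong i_P \tau$;
\item for every irreducible subquotient $\tau'$ of $\tau$, the representation $i_P \tau'$ is
irreducible and independent of $P$.
\end{enumerate}
Every $\sigma \otimes \chi$ as in (a) occurs as such a $\tau'$, and every irreducible
$L$-representation embeds in such an $i_Q \rho$. So (i) and (ii) imply the theorem.

We have $i_P \tau = i_{Q'} \rho$ for a parabolic subgroup $Q'$ with $Q' \cap M = Q \cap M$. Join $Q$ to
$Q'$ by a minimal gallery of parabolic subgroups with Levi factor $M_1$. Each step replaces a parabolic
subgroup of some Levi subgroup $M_2$ by its opposite, where $M_1$ is maximal in $M_2$ and
$M_2 \not\subset M$. Thus $\chi_1$ is regular with respect to $M_2$. Now (i) follows from Lemma
\ref{lem:cuspidal}.b and induction in stages.

Let $P'$ also have Levi factor $M$. For the subquotients $\tau'$ of $\tau$, Lemma \ref{lem:geometric}
and Frobenius reciprocity provide natural maps $J_{\tau'} : i_P \tau' \to i_{P'} \tau'$. They also show
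that every $G$-map $i_P \tau' \to i_{P'} \tau'$ has the form $i_{P'}(\psi) \circ J_{\tau'}$ with
$\psi \in \End_M (\tau')$. By (i) there is an isomorphism $i_P \tau \to i_{P'} \tau$, so $J_\tau$ is
injective. Hence $J_{\tau'}$ is injective for all $\tau' \subset \tau$. Exchanging $P$ and $P'$ and
comparing lengths, we find that it is bijective. By exactness $J_{\tau'}$ is then bijective for all
subquotients $\tau'$.

Let $\tau'$ be irreducible and let $\pi \subset i_P \tau'$ be irreducible. Then
$(r_P \pi)_\chi = \tau'$ and $(r_P (i_P \tau' / \pi))_\chi = 0$. By second adjointness, every
irreducible quotient $\pi'$ of $i_P \tau' \cong i_{\bar P} \tau'$ satisfies $(r_P \pi')_\chi \neq 0$.
Hence $\pi = i_P \tau'$. $\qquad \Box$

\subsection{Induced representations in the Grothendieck group}

\begin{cor}\label{cor:independent}
The map $i_P : \mf R (M) \to \mf R (G)$ depends only on $M$.
\end{cor}
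\emph{Proof.}
Let $\sigma$ be irreducible and $f \in \mc H_K$. The characteristic polynomial of $f$ on
$i_P (\sigma \otimes \chi)^K$ is a regular function of $\chi$. By Theorem \ref{thm:generic}.a it does
not depend on $P$ at the generic point of $X(M)$, hence not at $\chi = 1$ either. Now apply the
Brauer--Nesbitt theorem. $\qquad \Box$
\\[2mm]

We denote this map by $i_M$. For a proper standard parabolic subgroup $P$ with Levi factor $M$, put
\[
T_M = i_P \circ r_P , \qquad n_M = [N_G (M) : M] .
\]
By the rank of a Levi subgroup we mean its semisimple $F$-rank. Let $s$ be the rank of $G$. Following
\cite[\S 5]{BDK}, we define
\[
E_k = \prod_{\mathrm{rank}\, M = k} (n_M - T_M) , \qquad E = E_0 E_1 \cdots E_{s-1} ,
\]
with any fixed order in the first product. For $s = 0$ we put $E = 1$. We regard $E$ as a formal
$\Z$-linear combination of exact functors:
\begin{equation}\label{eq:E}
E = c \cdot \mathrm{id} + \text{a combination of nonempty words in the } T_M .
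\end{equation}
The integer $c = \prod_M n_M$ divides a power of $|W|$.

\begin{lem}\label{lem:E}
Let $L \supset R$ be algebraically closed. In the Grothendieck group of finite length
$L$-representations of $G$, the operator $E$ annihilates all representations induced from proper
parabolic subgroups.
\end{lem}
\emph{Proof.}
Corollary \ref{cor:independent} also holds with $L$ in place of $R$. Let $I_k$ be the subgroup
generated by the $i_{M'} \sigma$ with $M'$ of rank at most $k$. By the geometric lemma,
$T_M (i_{M'} \sigma)$ is a sum over $w \in W_M \backslash W / W_{M'}$ of classes induced from
$M \cap w M' w^{-1}$. In particular $T_M$ preserves every $I_k$.

Suppose that $M$ and $M'$ both have rank $k$. The term for $w$ lies in $I_{k-1}$ unless
$w M' w^{-1} = M$, and in that case it equals $i_{M'} \sigma$. So modulo $I_{k-1}$, the class
$T_M (i_{M'} \sigma)$ is $n_M \, i_{M'} \sigma$ if $M'$ is conjugate to $M$, and zero otherwise.
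Therefore $E_k I_k \subset I_{k-1}$ and $E I_{s-1} = 0$. $\qquad \Box$

\subsection{Stratification of the dual}

Let $A$ be a nonzero semiprime quotient of $\mc H_K$. By Theorem \ref{thm:finite}.a it is finite over
its centre $Z$, which is a reduced finitely generated $R$-algebra. The localization of $A$ at a minimal
prime of $Z$ is semisimple and its centre is a field, so it is a central simple algebra. Hence we can
choose a nonzero $z \in Z$ such that
\begin{equation}\label{eq:Azumaya}
Z[1/z] \text{ is a normal domain and } A[1/z] \text{ is an Azumaya algebra over } Z[1/z] .
\end{equation}
The reduced trace is an isomorphism $\trd : HH_0 (A[1/z]) \to Z[1/z]$. Its value at a maximal ideal is
the trace on the corresponding simple module. Let $Z'$ be the image of $Z$ in $Z[1/z]$.

\begin{lem}\label{lem:stratum}
There exist an irreducible $R$-representation $\sigma$ of a Levi subgroup $M$ and an irreducible closed
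subvariety $Y \subset X(M)$ with the following properties.
\enuma{
\item The coordinate ring $\mc O (Y)$ is a finite extension of $Z'$.
\item For $y \in Y$, the space $N_y = i_P (\sigma \otimes y)^K$ is an $A$-module, on which $Z$ acts by
evaluation at $y$.
\item The $N_y$ with $z(y) \neq 0$ are precisely the simple $A$-modules not killed by $z$. Such an $N_y$
depends only on the image of $y$ in $\Spec Z'$.
}
\end{lem}
\emph{Proof.}
Let $L$ be an algebraic closure of the fraction field of $Z'$. By Theorem \ref{thm:generic}.b, the
simple $A \otimes_Z L$-module is $\pi^K$ for an irreducible $\pi = i_P (\sigma \otimes \chi)$. Let $Y$
be the Zariski closure of $\chi$, so that $\mc O (Y) \subset L$ is generated by the values of $\chi$.
By Lemma \ref{lem:integral}.b it is integral over $\zeta_\pi (\mf Z)$, which is contained in $Z'$.

Induction over the ring $\mc O (Y)$ gives an $\mc H_K$-stable free $\mc O (Y)$-module
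$N \subset \pi^K$ with $N \otimes_{\mc O (Y)} L = \pi^K$. Its fibres are the $N_y$. The scalars $Z'$
preserve $N$, so $Z' \subset \mc O (Y)$. This proves (a) and (b). The rank of $N$ is the degree of the
Azumaya algebra $A[1/z]$, and $Y \to \Spec Z'$ is surjective. That proves (c). $\qquad \Box$

\section{Hochschild homology}

\subsection{Arbitrary primes}

In any $R$-algebra $A$, the map $a \mapsto a^\ell$ induces an additive map
$\Phi : HH_0 (A) \to HH_0 (A)$, see \cite{Kul}. For central $z$ it satisfies
$\Phi (z x) = z^\ell \Phi (x)$. On a finite dimensional module the trace of $a^\ell$ is the $\ell$-th
power of the trace of $a$.

\begin{thm}\label{thm:kernel}
An element $f \in \mc H$ satisfies $\Tr (f) = 0$ if and only if $f^{\ell^k} \in [\mc H,\mc H]$ for some
$k \geq 0$.
\end{thm}
\emph{Proof.}
The condition is sufficient because $\Tr (f^\ell) = \Tr (f)^\ell$. For the converse, choose $K$ with
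$f \in \mc H_K$. We prove the following for every quotient $A$ of $\mc H_K$: if $x \in HH_0 (A)$ has
trace zero on all simple $A$-modules, then a power of $\Phi$ kills $x$. By noetherian induction we may
assume that $A \neq 0$ and that this holds for all proper quotients of $A$.

Suppose that $A$ has a nonzero nilpotent ideal $I$. Then some $\Phi^k (x)$ is represented by an element
of $I$, and a further power of $\Phi$ kills it.

Otherwise $A$ is semiprime, and we choose $z$ as in \eqref{eq:Azumaya}. The function $\trd (x)$ vanishes
at all maximal ideals of $Z[1/z]$, so $x$ is killed by a power of $z$. The same then holds for every
$\Phi^k (x)$. As $HH_0 (A)$ is a finitely generated $Z$-module, a single power $z^m$ kills all its
$z$-power torsion. That torsion therefore meets $z^m HH_0 (A)$ only in $0$. By the induction hypothesis
for $A / z^m A$, some $\Phi^k (x)$ lies in $z^m HH_0 (A)$. Hence $\Phi^k (x) = 0$. $\qquad \Box$

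\begin{cor}\label{cor:regular}
Suppose that $\Tr (f) = 0$ and that every element of the support of $f$ topologically generates a
compact group of pro-order prime to $\ell$. Then $f \in [\mc H,\mc H]$.
\end{cor}
\emph{Proof.}
Cover the support with finitely many compact open subgroups. Then $f$ becomes a linear combination of
elements $g e_K$, where $g$ lies in the support of $f$ and normalizes $K$. We have $(g e_K)^m = e_K$ for
some $m$ prime to $\ell$, so $g e_K$ is a linear combination of idempotents.

Thus the class of $f$ lies in a subspace $U \subset HH_0 (\mc H)$ spanned by finitely many
$\Phi$-fixed vectors. Since $R$ is perfect, the semilinear map $\Phi : U \to U$ is surjective and hence
bijective. Now apply Theorem \ref{thm:kernel}. $\qquad \Box$

\begin{thm}\label{thm:image}
Let $\phi$ be a good form of level $K$. There exist $k \geq 0$ and $f \in \mc H_K$ with
$\phi^{\ell^k} = \Tr (f)$.
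\end{thm}
\emph{Proof.}
We regard $\phi$ as an additive function on finite dimensional $\mc H_K$-modules, with
$\phi (\pi^K) = \phi (\pi)$. The good forms of level $K$ make up a vector space which contains
$\Tr (\mc H_K)$ and is stable under $\phi \mapsto \phi^\ell$. We show by noetherian induction that, for
every quotient $A$ of $\mc H_K$, some $\phi^{\ell^k}$ agrees with a trace on the simple $A$-modules.

We may assume that $A$ is nonzero and semiprime. Choose $z$ as in \eqref{eq:Azumaya}. By the induction
hypothesis for $A / zA$, we may replace $\phi$ by some $\phi^{\ell^k} - \Tr (f)$ and assume that $\phi$
vanishes on the $A$-modules killed by $z$.

With the notation of Lemma \ref{lem:stratum}, put $h(y) = \phi (N_y)$. Since $\phi$ is good,
$h \in \mc O (Y)$. It vanishes where $z$ does, so it is nilpotent modulo $z \mc O (Y)$. It is constant on
the fibres of the finite map $Y \to \Spec Z'$, so it is purely inseparable over the fraction field of
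$Z'$. Let $\tilde Z$ be the normalization of $Z'$. We conclude that, for any given $m$,
\[
h^{\ell^k} \in z^m \tilde Z \qquad \text{for all large } k .
\]
Now $\tilde Z$ is a finitely generated $Z'$-submodule of $Z[1/z]$, while the $Z'$-submodule
$\trd (zA)$ contains a power of $z$. So $z^m \tilde Z \subset \trd (zA)$ for large $m$, and we can write
$h^{\ell^k} = \trd (za)$ with $a \in A$. By Lemma \ref{lem:stratum}.c, $\phi^{\ell^k}$ is the trace of
$za$ on the simple $A$-modules not killed by $z$. On the other simple $A$-modules both are zero.
$\qquad \Box$

\subsection{Decomposition of the diagonal}

Fix $K$. Let $\mc B$ be the category of $(\mc H,\mc H_K)$-bimodules $V$ such that $V$ is a finitely
generated $G$-representation and every $z \in Z_G$ acts on the left as $z e_K$ acts on the right.
By Theorem \ref{thm:finite} it is an abelian category, and the $T_M$ are exact endofunctors of it.
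So $E$ acts on the Grothendieck group of $\mc B$.

Let $\mc F_d$ be the subgroup generated by the classes of the $V$ with $d(V) \leq d$, and let $d_0$ be
the rank of the lattice $\Lambda_G$.

\begin{thm}\label{thm:diagonal}
We have $E \mc F_d \subset \mc F_d$ for all $d$, and $E \mc F_d \subset \mc F_{d-1}$ for $d > d_0$.
In particular $E^N [\mc H e_K] \in \mc F_{d_0}$ for large $N$.
\end{thm}
\emph{Proof.}
Write $E = E_+ - E_-$, where $E_\pm$ are direct sums of words in the $T_M$. Let $V \in \mc B$ with
$d(V) = d$. By Noether normalization, $\mf Z_V$ is finite over a polynomial subalgebra $B$ in $d$
variables. The algebra $B$ acts on $V$ by bimodule endomorphisms, and we let it act on $E_\pm V$ by
functoriality. By Theorem \ref{thm:finite}, $V$ and $E_\pm V$ are $B$-admissible. The first assertion now
follows from Lemma \ref{lem:integral}.a.

Suppose that $d > d_0$. Let $L_1$ be the fraction field of $B$ and $L$ an algebraic closure of $L_1$.
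The $L$-representation $V \otimes_B L$ is finitely generated and admissible, so it has finite length.
Its composition factors as a bimodule have the form $\pi \otimes_L N$, where $\pi$ is an irreducible
$L$-representation and $N$ is a finite dimensional right $\mc H_K \otimes L$-module.

For each of them $\zeta_\pi (\mf Z)$ contains $B$, so it has transcendence degree at least $d$ over $R$.
If $\pi$ were of the form $\sigma \otimes \chi$, with $\sigma$ defined over $R$ and $\chi \in X(G)(L)$,
then $\zeta_\pi (\mf Z)$ would lie in the algebra generated by the values of $\chi$. That algebra has
transcendence degree at most $d_0$. By Theorem \ref{thm:generic}.b, $\pi$ is therefore induced from a
proper parabolic subgroup. By Lemma \ref{lem:E}, $E$ annihilates the class of $\pi \otimes_L N$.

Thus the bimodules $E_\pm V \otimes_B L = E_\pm (V \otimes_B L)$ have the same composition factors.
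The same is then true for $E_\pm V \otimes_B L_1$. Indeed, after taking invariants under a small $K'$,
this is the fact that non-isomorphic finite dimensional simple modules have no common composition factor
over an extension field.

Call an object of $\mc B$ with a $B$-action \emph{negligible} if it is $B$-admissible and $B$-torsion.
Being finitely generated, it is killed by some nonzero $b \in B$. By Lemma \ref{lem:integral}.a for
$B / bB$, its class lies in $\mc F_{d-1}$.

Pull back composition series of $E_\pm V \otimes_B L_1$ to $E_\pm V$. This gives filtrations whose first
step is negligible, and whose other subquotients $U$ are $B$-torsion-free with $U \otimes_B L_1$ simple.
By the above, the subquotients $U$ of $E_+ V$ can be matched with the subquotients $U'$ of $E_- V$ so
that $U \otimes_B L_1 \cong U' \otimes_B L_1$. As $U$ is finitely generated, a nonzero multiple of this
isomorphism embeds $U$ in $U'$. The cokernel is negligible. Hence
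$[E_+ V] - [E_- V] \in \mc F_{d-1}$. $\qquad \Box$

\subsection{Banal primes}

When $\ell$ is banal, every $V \in \mc B$ is perfect over $\mc H$ by Lemma \ref{lem:banal}. So every
element of the Grothendieck group of $\mc B$ defines a map $HH_n (\mc H_K) \to HH_n (\mc H)$.

\begin{prop}\label{prop:elliptic}
Let $\ell$ be banal and let $x \in HH_n (\mc H)$. Suppose that:
\begin{enumerate}[\textup{(}1\textup{)}]
\item $r_{P*} x = 0$ for all proper parabolic subgroups $P$;
\item $HH_n (\pi) x = 0$ for all absolutely irreducible admissible representations $\pi$ over finitely
generated field extensions of $R$.
\end{enumerate}
Then $x = 0$.
\end{prop}
\emph{Proof.}
Choose $K$ and a preimage $x_K \in HH_n (\mc H_K)$ of $x$. By (1) and \eqref{eq:compose}, we have
$(T (\mc H e_K))_* x_K = 0$ for every nonempty word $T$ in the $T_M$. So \eqref{eq:E} gives
\[
\big( E^N [\mc H e_K] \big)_* x_K = c^N x .
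\]
By Lemma \ref{lem:banal}, $c$ is invertible in $R$. In view of Theorem \ref{thm:diagonal}, it suffices
to prove that $V_* x_K = 0$ for every $V \in \mc B$ with $d(V) \leq d_0$.

Let $S = R[Z_G]$ and let $L_0$ be its fraction field. We indicate the functor $\otimes_S L_0$ by a prime.
The algebra $\mc H$ is graded by $\Lambda_G$, and hence so is $HH_n (\mc H)$. The group $Z_G$ embeds in
$\Lambda_G$ and acts by bijections that shift the degree accordingly. Therefore $HH_n (\mc H)$ is a free
$S$-module. Hochschild homology commutes with central localization \cite[1.1.17]{Lod}, so
\[
HH_n (\mc H) \to HH_n (\mc H') \quad \text{is injective.}
\]
It remains to show that the $(\mc H',\mc H_K)$-bimodule $V'$ sends $x_K$ to zero.

The algebra $\mf Z_V'$ is finitely generated over $L_0$, and it is finite dimensional because
$d(V) \leq d_0 = \dim S$. By Theorem \ref{thm:finite}.b, $\End_G (V)$ is finite over $\mf Z_V$. Hence
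$\mc H_K'$ acts on $V'$ through a quotient $D$ of finite dimension over $L_0$. Let $J$ be the radical of
$D$. The bimodules $V' J^i / V' J^{i+1}$ are finitely generated over $\mc H'$. They are thus localizations
of finitely generated $\mc H$-modules, and so they are perfect over $\mc H'$. By additivity, $V'_*$
factors through
\[
HH_n (D/J) = \bigoplus\nolimits_j HH_n (D_j) ,
\]
where the $D_j$ are the simple factors of $D/J$.

Let $L_j$ be the centre of $D_j$, and let $L$ be a finite separable extension of $L_j$ that splits $D_j$.
By \'etale base change, see \cite{CoWe}, the map
\[
HH_n (D_j) \to HH_n (D_j) \otimes_{L_j} L \cong HH_n (D_j \otimes_{L_j} L) \cong \Omega^n_{L/R}
\]
is injective. The simple $D_j \otimes_{L_j} L$-module is an absolutely simple $\mc H_K \otimes L$-module.
It equals $\pi^K$ for an irreducible $L$-representation $\pi$. This $\pi$ is admissible by Theorem
\ref{thm:finite}.a, and absolutely irreducible because $\End_G (\pi) = L$. The image of $x_K$ in
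$\Omega^n_{L/R}$ is $HH_n (\pi) x$, which vanishes by (2). Hence $x_K$ maps to zero in $HH_n (D/J)$.
$\qquad \Box$

\begin{thm}\label{thm:density}
The following are equivalent.
\enuma{
\item The prime $\ell$ is banal for $G$.
\item The kernel of $\Tr$ is $[\mc H,\mc H]$.
\item Let $n \geq 0$ and $x \in HH_n (\mc H)$. If $HH_n (\pi) x = 0$ for all admissible
representations $\pi$ over finitely generated field extensions of $R$, then $x = 0$.
}
\end{thm}
\emph{Proof.}
(a) $\Rightarrow$ (c). We use induction on the rank of $G$. For a proper parabolic subgroup $P$ with Levi
factor $M$, \eqref{eq:adjoint} shows that $r_{P*} x$ satisfies the hypothesis of (c) for $M$. Hence
$r_{P*} x = 0$, and Proposition \ref{prop:elliptic} applies.

(c) $\Rightarrow$ (b). Suppose that $\Tr (f) = 0$. By Theorem \ref{thm:kernel}, some $f^{\ell^k}$ is a sum
of commutators. So $(\tr \pi (f))^{\ell^k} = 0$ for every admissible representation $\pi$ over an
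extension field. Now use (c) with $n = 0$.

(b) $\Rightarrow$ (a). Suppose that $\ell$ is not banal. Then there are a compact open subgroup $G_0$, a
normal open pro-$p$ subgroup $K \subset G_0$ and an element $u \in G_0$ of order $\ell$ in $G_0 / K$.
The function $f = u e_K - e_K$ satisfies $f^\ell = 0$, so $\Tr (f) = 0$.

Consider the conjugation invariant set $G_p = \{ g \in G \mid g^{p^k} \to 1 \}$. It consists of compact
elements. The set of compact elements is open and closed in $G$, as one sees from characteristic
polynomials in a faithful algebraic representation. It is covered by compact open subgroups, and $G_p$
meets each of those in a union of cosets of an open normal pro-$p$ subgroup. Hence $G_p$ is open and
closed. Integration over $G_p$ is therefore a linear form on $\mc H$ that vanishes on $[\mc H,\mc H]$.
Since $K \subset G_p$ and $uK \cap G_p = \emptyset$, its value on $f$ is $-1$. Thus
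$f \notin [\mc H,\mc H]$. $\qquad \Box$

\subsection{Differential forms}
\label{sec:forms}

A \emph{good $n$-form} $\omega$ consists of elements $\omega_{M,\sigma} \in \Omega^n (X(M))$, for all Levi
subgroups $M$ and all $\sigma \in \mf R (M)$. They must be additive in $\sigma$ and satisfy:
\begin{enumerate}[(F1)]
\item $\omega_{M,\sigma \otimes \chi}$ is the pullback of $\omega_{M,\sigma}$ under translation by $\chi$;
\item the system is invariant under conjugation by $N_G (M_0)$;
\item if $M \subset M'$ and $\sigma' \in \mf R (M')$ is induced from $\sigma$, then $\omega_{M',\sigma'}$
is the pullback of $\omega_{M,\sigma}$ along $X(M') \to X(M)$;
\item every $M$ has an open pro-$p$ subgroup $K_M$ such that $\omega_{M,\sigma} = 0$ for all irreducible
$\sigma$ with $\sigma^{K_M} = 0$.
\end{enumerate}
Let $\chi_M : M \to R[\Lambda_M]^\times$ be the universal unramified character. To $x \in HH_n (\mc H)$ we
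associate the system
\begin{equation}\label{eq:omega}
\omega (x)_{M,\sigma} = HH_n \big( i_P (\sigma \otimes \chi_M) \big) x \in \Omega^n (X(M)) .
\end{equation}
A differential form on $X(M)$ is determined by its value at the generic point. So by Theorem
\ref{thm:generic}.a, \eqref{eq:omega} does not depend on $P$. Then (F1)--(F3) are clear. Property (F4)
follows from \eqref{eq:adjoint}, because $r_{P*} x$ comes from some $\mc H (M)_{K_M}$. Thus $\omega (x)$ is
a good $n$-form.

First we remove the power of Frobenius from Theorem \ref{thm:image} in a special case. Compare this with
the elliptic trace Paley--Wiener theorem in \cite{CiHe}.

\begin{lem}\label{lem:ellipticPW}
Suppose that $\ell$ does not divide $[G : G^1 Z(G)]$. Every good form that vanishes on all properly
induced representations lies in $\Tr (\mc H)$.
\end{lem}
\emph{Proof.}
Let $U$ be the space of such forms of level $K$. By Lemma \ref{lem:stratum} and noetherian induction,
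every simple $\mc H_K$-module has the form $i_P (\sigma \otimes y)^K$, with $(M,\sigma)$ in a fixed finite
set. So the elements of $U$ are supported on a fixed finite set of $X(G)$-orbits of irreducible
representations.

Expand $\chi \mapsto \phi (\pi \otimes \chi)$ as an element of $R[\Lambda_G]$. This shows that $U$ is the
direct sum of the finite dimensional spaces
\[
U_\lambda = \{ \phi \in U \mid \phi (\pi \otimes \chi) = \chi (\lambda) \phi (\pi)
\text{ for all } \pi, \chi \} \qquad \lambda \in \Lambda_G .
\]
By the hypothesis there is a $k \geq 1$ such that $(\ell^k - 1) \lambda$ is the image of some $z \in Z_G$.
For irreducible $\pi$, on which $z$ acts by a scalar $\pi (z)$, put
\[
(\Psi \phi)(\pi) = \pi (z)^{-1} \phi (\pi)^{\ell^k} .
\]
This defines an injective semilinear map $\Psi : U_\lambda \to U_\lambda$. It preserves
$U_\lambda \cap \Tr (\mc H)$, and it is bijective on that subspace because $R$ is perfect. By Theorem
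\ref{thm:image}, every $\phi \in U_\lambda$ is sent into that subspace by a power of $\Psi$. Hence $\phi$
already lies in it. $\qquad \Box$

\begin{thm}\label{thm:forms}
Suppose that $\ell$ is banal and does not divide $[M : M^1 Z(M)]$ for any Levi subgroup $M$. Then
$x \mapsto \omega (x)$ is an isomorphism from $HH_n (\mc H)$ to the space of good $n$-forms.
\end{thm}
\emph{Proof.}
We prove injectivity by induction on the rank. Suppose that $\omega (x) = 0$. By \eqref{eq:adjoint} and
induction in stages, $\omega (r_{P*} x) = 0$. So $r_{P*} x = 0$ for all $P \neq G$. It remains to check
condition (2) of Proposition \ref{prop:elliptic}.

Let $\pi$ be absolutely irreducible over $L$, and let $L^s \subset \bar L$ be a separable and an algebraic
closure of $L$. Over $\bar L$ we have $\pi \cong i_P (\sigma \otimes \chi)$ with $\chi$ regular. By Lemma
\ref{lem:geometric}, $\sigma \otimes \chi$ is a full generalized eigenspace of $Z(M)$ in $r_P \pi$. As
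$\bar L / L^s$ is purely inseparable, this subspace is defined over $L^s$. The group $Z(M)$ acts on it by
scalars, which must lie in $L^s$. The index $[M : M^1 Z(M)]$ is prime to $\ell$, so all values of $\chi$
lie in $L^s$.

Consequently $\pi \cong i_P (\sigma \otimes \chi)$ already over $L^s$. The image of $HH_n (\pi) x$ in
$\Omega^n_{L^s / R}$ is then the pullback of $\omega (x)_{M,\sigma} = 0$ along $\chi$. Since
$\Omega^n_{L/R} \to \Omega^n_{L^s / R}$ is injective, condition (2) holds and $x = 0$.

For surjectivity, list the conjugacy classes of Levi subgroups by nondecreasing rank. Let $\omega$ be a
good $n$-form that vanishes on all classes before the class of $M$. It suffices to find an $x$ such that
$\omega - \omega (x)$ vanishes on those classes and on $M$.

Let $z_1, \ldots, z_d$ be a basis of $Z_M$. By the hypothesis on the index, the $\dlog z_i$ form a basis of
the translation invariant 1-forms on $X(M)$. Write
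\[
\omega_{M,\sigma} = \sum\nolimits_{|I| = n} h_{I,\sigma} \, \dlog z_I , \qquad
\phi_I (\sigma) = h_{I,\sigma}(1) ,
\]
where $\dlog z_I$ is the wedge product of the $\dlog z_i$ with $i \in I$. By (F1),
$\phi_I (\sigma \otimes \chi) = h_{I,\sigma}(\chi)$. By (F3), $\phi_I$ vanishes on the properly induced
representations of $M$. With (F4) we see that $\phi_I$ is a good form, and Lemma \ref{lem:ellipticPW}
provides $f_I \in \mc H (M)$ with $\Tr (f_I) = \phi_I$.

The shuffle product \cite[\S 4.2]{Lod} makes $HH_* (\mc H (M))$ a module over $HH_* (R[Z_M])$. Put
\[
y = \sum\nolimits_I f_I \cdot \dlog z_I \in HH_n (\mc H (M)) , \qquad
x = [N_G (M) : M]^{-1} \, i_{P*} y .
\]
If $\tau$ is an admissible $M$-representation over a field, on which the $z_i$ act by scalars $t_i$, then
\begin{equation}\label{eq:y}
HH_n (\tau) y = \sum\nolimits_I \tr \tau (f_I) \, \dlog t_I .
\end{equation}

Let $M'$ be a Levi subgroup of rank at most that of $M$, and let $\sigma'$ be an irreducible
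$M'$-representation. We compute $\omega (i_{P*} y)_{M',\sigma'}$ over the function field of $X(M')$. By
\eqref{eq:adjoint} it is the value of $y$ on $r_{\bar P} \, i_{P'} (\sigma' \otimes \chi_{M'})$. Filter this
representation by the geometric lemma.

A term with $w M' w^{-1} \neq M$ is filtered by representations which are properly induced from unramified
twists of irreducible $R$-representations. The $f_I$ have trace zero on those, so by \eqref{eq:y} the term
contributes nothing. A term with $w M' w^{-1} = M$ contributes $\omega_{M',\sigma'}$, by \eqref{eq:y} and
(F2). There are $[N_G (M) : M]$ such terms if $M'$ is conjugate to $M$, and none otherwise. Hence $x$ has
the required properties. $\qquad \Box$
\\[2mm]

If $G$ is split, then $[M : M^1 Z(M)]$ divides the order of the scheme-theoretic centre of the derived
group of $M$. All prime factors of that order divide $|W|$. So for split groups Theorem \ref{thm:forms}
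applies to every banal prime. In general the condition on the indices cannot be omitted.

\begin{ex}\label{ex:division}
Let $D$ be a central division algebra of degree 3 over $\Q_2$, with ring of integers $\mf o_D$ and
normalized valuation $v_D$. Take $G = D^\times$ and $\ell = 3$, which is banal. Extend a character of
order 7 of $\mf o_D^\times$ to the normal subgroup $\Q_2^\times \mf o_D^\times$ of index 3, and induce it
to an irreducible $G$-representation $\pi$. Put $\pi_t = \pi \otimes t^{v_D}$ for $t \in R^\times$.

The $\pi_t$ have pairwise different central characters, because $t \mapsto t^3$ is injective. They exhaust
the irreducible representations of a block of $\mc H$, which is Morita equivalent to $R[t^3,t^{-3}]$.
Since $d(t^3) = 0$, the map $x \mapsto \omega (x)$ kills $HH_1$ of this block.

Define $\phi (\pi_t) = t$, and let $\phi$ vanish on all other irreducible representations. Then $\phi$ is a
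good form and $\phi^3$ is a trace, but $\phi$ is not. So the power of Frobenius in Theorem \ref{thm:image}
is needed. As $W$ is trivial here, the trace Paley--Wiener theorem of \cite{CiHe} has to be read with a
notion of regularity that excludes such inseparable forms.
\end{ex}

\end{document}
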